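\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathfrak D}
\newcommand{\hy}{\hat y}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{An exponential collar lemma for $F$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a cluster algebra from a surface, cluster variables are lambda lengths, and hyperbolic geometry controls their values.
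We show that this control does not need a surface.
For every skew-symmetrizable exchange matrix with a reddening sequence, we prove an explicit inequality, valid for all exchange relations at all positive points: the term carrying the coefficient contributes a proportion that is exponentially small in the $c$-vector.
It follows that the cluster modular group acts properly discontinuously on the positive part of the cluster Poisson variety, and that this positive part is a classifying space for proper actions.
In particular, a mutation loop is periodic if and only if it has a positive fixed point.
We also obtain uniform zero-free regions for $F$-polynomials along mutation sequences with boundedly many repeated $c$-vectors.
The proof builds a convex length function from theta functions and follows walls of the scattering diagram back to the joints where they are created.
\end{abstract}

\maketitle

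The cluster variables of Sergey Fomin and Andrei Zelevinsky \cite{FZ1} are defined by a recurrence, and the nontrivial part of its solution is a family of polynomials, the $F$-polynomials \cite{FZ4}.
For exchange matrices that come from marked surfaces, these polynomials are well understood.
Gregg Musiker, Ralf Schiffler and Lauren Williams \cite{MSW} wrote them as sums over perfect matchings.
Vincent Pilaud, Nathan Reading and Sibylle Schroll \cite{PRS} wrote them as sums over order ideals, by means of the theorem of Fomin and Dylan Thurston \cite{FT} that cluster variables are lambda lengths in a hyperbolic metric.

The hyperbolic metric gives more than formulas.
It assigns lengths to measured laminations, it keeps disjoint simple geodesics apart (the collar lemma \cite{Keen}), and it makes the mapping class group act properly discontinuously on Teichm\"uller space.
Vladimir Fock and Alexander Goncharov \cite{FG09} proposed the positive points of an arbitrary cluster variety as a generalization of Teichm\"uller space, with the cluster modular group in place of the mapping class group.
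For a general exchange matrix, however, there is no metric to work with.

Our goal is to prove these geometric properties without the metric.
We assume only that the theta functions of Mark Gross, Paul Hacking, Sean Keel and Maxim Kontsevich \cite{GHKK} are Laurent polynomials.
This holds whenever there is a reddening sequence.
It therefore holds for acyclic matrices \cite{BDP}, for all marked surfaces other than once-punctured closed surfaces \cite{Mills}, for double Bott--Samelson cells \cite{SW}, and for the higher Teichm\"uller spaces treated in \cite{GS}.

The main result is an inequality.
An exchange relation writes a product of two $F$-polynomials as a sum of two terms, one of which carries a monomial $y^n$, where $\pm n$ is a $c$-vector.
We show that at a positive point $y$, this term accounts for a proportion at most $\prod_j s_j^{n_j}$ of the sum.
The numbers $s_j<1$ are explicit and do not depend on the exchange relation.
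For a Ptolemy relation in an ideal quadrilateral, the proportion is $1/\cosh^2(d/2)$, where $d$ is the distance between two opposite sides.
So the inequality is a collar lemma in which the width grows linearly with the $c$-vector.

\begin{example}\label{first ex}
Take $B=\left(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\right)$ and $y=(1,1)$, and mutate in directions $1,2,1,\dots$.
Here $s_1=2^b/(2^b+1)$ and $s_2=1/2$.
For $b=2$ the matrix comes from an annulus, and the values $2,5,13,34,\dots$ of the $F$-polynomials count order ideals in fences.
The exchange relations
\[1\cdot2=1+1,\qquad 1\cdot 5=2^2+1,\qquad 2\cdot13=5^2+1\]
have $n=(1,0),(2,1),(3,2)$ and proportions $\frac12,\frac15,\frac1{26}$.
The bounds are $\frac45,\frac8{25},\frac{16}{125}$.
For $b=3$ there is no surface, but the inequality applies all the same.
Now $n=(1,0),(3,1),(8,3)$ and the proportions are $\frac12,\frac19,\frac1{730}$.
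\end{example}

The inequality implies that the cluster modular group acts properly discontinuously on the positive points.
For surfaces this is classical, and Fock and Goncharov proved it for mapping class groups acting on higher Teichm\"uller spaces \cite{FG06}.
Tsukasa Ishibashi \cite{Ish} takes it as a hypothesis in his Nielsen--Thurston theory of cluster modular groups.
To our knowledge, neither properness in the present generality nor the inequality was known.
Properness fails without a finiteness hypothesis (Example~\ref{counterexample}).

Several ideas are borrowed.
Our induction is modeled on the proof of positivity of walls in \cite[Appendix~C]{GHKK}, and following a wall backwards is the attractor flow of Kontsevich and Yan Soibelman \cite{KS}.
In finite type, the convex body that we use is a generalized associahedron of the kind built by Christophe Hohlweg, Pilaud and Salvatore Stella \cite{HPS}.
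Fixed points of finite groups are found by the convexity method of Steven Kerckhoff \cite{Ker}.
We recall that Ishibashi has also applied that method to cluster modular groups, and we claim no novelty for the existence of these fixed points.

The paper is organized as follows.

\medskip\noindent
\textit{Section~\ref{sec:theorem}.}
We state the inequality (Theorem~\ref{main}) and its consequences.
We then define the length function and reduce the inequality to a statement about all walls of the scattering diagram.

\medskip\noindent
\textit{Section~\ref{sec:special}.}
We check that statement in type $A_2$, where it is an equality, and prove a lemma comparing broken lines with lengths.

\medskip\noindent
\textit{Section~\ref{sec:joints}.}
We prove the general case.
The key step replaces a neighborhood of a joint by a new, acyclic, exchange matrix, in which the given wall is simpler.

\medskip\noindent
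\textit{Sections~\ref{sec:modular} and~\ref{sec:zeros}.}
We apply the inequality to cluster modular groups and to zeros of $F$-polynomials.

\medskip
We assume familiarity with $F$-polynomials, $c$-vectors and $g$-vectors \cite{FZ4,NZ}.
The facts about scattering diagrams that we use are listed in Section~\ref{sec:scat}.

\section{The theorem}\label{sec:theorem}

Let $B=(b_{ij})$ be an $r\times r$ integer matrix such that $DB$ is skew-symmetric for some positive diagonal integer matrix $D$.
Let $V=\R^r$, with the dot product and standard basis $e_1,\dots,e_r$.
Write $N^+=\Z_{\ge0}^r\setminus\{0\}$, and call $|n|=\sum_j n_j$ the \newword{order} of $n\in N^+$.
Put $[a]_+=\max(a,0)$ and
\[\sigma(u)=\frac{u}{1+u}\qquad(u>0).\]

A seed $t$ has an exchange matrix $(b_{jk;t})$, $F$-polynomials $F_{k;t}$, $g$-vectors $g_{k;t}$, $c$-vectors $c_{k;t}$, and $Y$-variables
\begin{equation}\label{Y eq}
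y_{k;t}=y^{c_{k;t}}\prod_jF_{j;t}(y)^{b_{jk;t}}.
\end{equation}
By sign-coherence \cite{GHKK}, $c_{k;t}=\eps_{k;t}\,n_{k;t}$ with $\eps_{k;t}=\pm1$ and $n_{k;t}\in N^+$.
We drop the subscripts on $\eps$ and $n$ when $k$ and $t$ are clear.
If $t'$ is the mutation of $t$ at $k$, the exchange relation is
\begin{equation}\label{exch}
F_{k;t}F_{k;t'}=\prod_jF_{j;t}^{[-\eps b_{jk;t}]_+}+y^{n}\prod_jF_{j;t}^{[\eps b_{jk;t}]_+}.
\end{equation}
The last term divided by the left side is $\sigma(y_{k;t}^{\eps})$.

Each $m\in\Z^r$ indexes a theta function $x^mF_m(\hy)$, where $F_m$ is a power series (Section~\ref{sec:scat}).
We call $B$ \newword{theta-finite} if $F_{-e_1},\dots,F_{-e_r}$ are polynomials.
Then every $F_m$ is a polynomial (Proposition~\ref{length}).
If $B$ has a reddening sequence, then each $-e_j$ is the $g$-vector of a cluster variable, so $B$ is theta-finite.

\begin{theorem}\label{main}
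Suppose $B$ is theta-finite and $y\in\R^r_{>0}$.
Put $s_j=\sigma\bigl(y_jF_{Be_j}(y)\bigr)$.
Then for every seed $t$ and every index $k$,
\[
\frac{y^{n}\prod_jF_{j;t}(y)^{[\eps b_{jk;t}]_+}}{F_{k;t}(y)\,F_{k;t'}(y)}
=\sigma(y_{k;t}^{\eps})\le\prod_{j=1}^rs_j^{\,n_j}.
\]
\end{theorem}

So at any positive point, the $Y$-variables have the signs and the sizes predicted by the $c$-vectors.

\begin{corollary}\label{gap}
Suppose $B$ is theta-finite and $\Omega\subset\R^r_{>0}$ is compact.
There are $\delta,C>0$ such that for all $y\in\Omega$ and all $t$ and $k$,
\[\delta\,|n_{k;t}|-C\le-\eps_{k;t}\log y_{k;t}\le C\,|n_{k;t}|.\]
\end{corollary}

The \newword{cluster modular group} $\Gamma$ consists of the maps $y\mapsto(y_{\tau(k);t})_k$, where $t$ is a seed and $\tau$ is a permutation with $b_{\tau(j)\tau(k);t}=b_{jk}$ for all $j,k$.
It acts by diffeomorphisms on $\R^r_{>0}$, the positive part of the cluster Poisson variety.

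\begin{theorem}\label{proper}
If $B$ is theta-finite, then $\Gamma$ acts properly discontinuously on $\R^r_{>0}$, and the fixed set of every finite subgroup is nonempty and contractible.
That is, $\R^r_{>0}$ is a classifying space for proper actions of~$\Gamma$.
\end{theorem}

The last consequence concerns complex values of $y$.
Say that a mutation sequence has \newword{multiplicity} at most $\mu$ if no vector occurs more than $\mu$ times among the vectors $n_{k;t}$ of its mutations.

\begin{theorem}\label{zeros}
Suppose $B$ is theta-finite, $y\in\R^r_{>0}$ and $\mu\ge1$.
There is a neighborhood $U$ of $y$ in $\C^r$ such that no $F$-polynomial obtained by a mutation sequence of multiplicity at most $\mu$ vanishes anywhere on $U$.
\end{theorem}

\subsection{Definition of the theta functions}\label{sec:scat}

We use the scattering diagram of \cite{GHKK} with principal coefficients, drawn in the space $V$ of $g$-vectors with the conventions of \cite{Reading}.
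Put $\hy^n=y^nx^{Bn}$.
For $n\in N^+$, let $n^\vee$ be the primitive integer vector on the ray through $Dn$, and let $n^\perp$ be the hyperplane orthogonal to it.
Note that $Bn\in n^\perp$.

A \newword{wall} is a rational polyhedral cone of full dimension in some $n^\perp$, with a power series $f$ in the monomials $\hy^{n'}$, for $n'$ parallel to $n$.
Crossing the wall from its positive side sends $x^m$ to $x^mf^{m\cdot n^\vee}$ and fixes the $y_j$.
A collection of walls is \newword{consistent} if generic loops act trivially.
A point of $V$ is \newword{generic} if it lies on no rational hyperplane.
A point of $n^\perp$ is \newword{general} if it lies on no other rational hyperplane.

\smallskip\noindent
\textbf{(S1)} \cite[Theorems 1.12 and 1.13]{GHKK}
Up to equivalence, there is a unique consistent diagram $\D(B)$ consisting of the hyperplanes $e_j^\perp$ with functions $1+\hy_j$, and of walls in hyperplanes $n^\perp$ that do not contain $Bn$.
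At a general point $g$ of a hyperplane, the product of the wall functions is $\prod_n(1+\hy^n)^{c_n(g)}$, for unique integers $c_n(g)\ge0$.

Let $W_n$ be the closure of the set of general $g\in n^\perp$ with $c_n(g)>0$.
It is a finite union of rational cones.
We have $W_{e_j}=e_j^\perp$, and $Bn\notin W_n$ if $n$ is not a unit vector.
We call $n$ a \newword{wall exponent} of $B$ if $W_n$ is nonempty.

\smallskip\noindent
\textbf{(S2)} \cite[Section 3]{GHKK}
A \newword{broken line} for $m\in\Z^r$ is a piecewise linear path that comes from infinity carrying the monomial $x^m$.
While it carries a monomial with $x$-exponent $m'$, its velocity is $-m'$.
On crossing $n^\perp$, its monomial is multiplied by a term of $f^{|m'\cdot n^\vee|}$, where $f$ is the product of the wall functions there.
For generic $Q$, the sum of the final monomials of the broken lines ending at $Q$ is
\[\vartheta_m^Q=x^m\sum_np_n\hy^n,\qquad p_n\in\Z_{\ge0},\quad p_0=1.\]
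As $Q$ moves, $\vartheta^Q_m$ changes by wall-crossing.
In particular, its terms of order at most $d$ change only when $Q$ crosses a wall of order at most $d$.
For $Q$ in the positive orthant, we write $\vartheta^Q_m=x^mF_m(\hy)$.

\smallskip\noindent
\textbf{(S3)} \cite[Proposition 6.4]{GHKK}
We have
\[F_a(y)F_b(y)=\sum_n\kappa(a,b;n)\,y^nF_{a+b+Bn}(y),\]
where $\kappa(a,b;n)$ is the coefficient of $x^{a+b}\hy^n$ in $\vartheta_a^Q\vartheta_b^Q$, for generic $Q$ close enough to $a+b+Bn$.
So $\kappa(a,b;n)\ge0$ and $\kappa(a,b;0)=1$.

\smallskip\noindent
\textbf{(S4)} \cite[Sections 2--4 and Proposition 7.1]{GHKK}
The $g$-vectors of a seed $t$ form a basis of $\Z^r$ and span a chamber of $\D(B)$.
The facet opposite $g_{k;t}$ carries the function $1+\hy^{n_{k;t}}$.
If $m=\sum_ja_jg_{j;t}$ with integers $a_j\ge0$, then $F_m=\prod_jF_{j;t}^{a_j}$, and $\vartheta^Q_m=x^m$ for $Q$ in the chamber.
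For any $m$, if $F_m$ is a polynomial then $\vartheta^Q_m$ is a finite sum for $Q$ in the chamber.

\smallskip\noindent
\textbf{(S5)} (By uniqueness; see \cite{Muller}.)
Let $B_J$ be a principal submatrix.
Setting $\hy_j=0$ for $j\notin J$ turns $\D(B)$ into the preimage of $\D(B_J)$ under the coordinate projection, and turns $F_m$ into the series for $B_J$ indexed by the projection of $m$.

\subsection{Definition of the length function and the body $K$}

From now on, $B$ is theta-finite and $y\in\R^r_{>0}$.

\begin{proposition}\label{length}
Every $F_m$ is a polynomial.
There is a unique convex, positively homogeneous function $\ell\colon V\to\R$ such that
\[\ell(m)=\lim_{k\to\infty}\tfrac1k\log F_{km}(y)\qquad(m\in\Z^r).\]
It satisfies $0\le\ell(m)\le\log F_m(y)\le\sum_j[-m_j]_+\log F_{-e_j}(y)$.
\end{proposition}

\begin{proof}
By (S3), $F_aF_b-F_{a+b}$ has nonnegative coefficients.
Since $F_{e_j}=1$, the series $F_m$ is bounded coefficientwise by $\prod_jF_{-e_j}^{[-m_j]_+}$.
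Thus $m\mapsto\log F_m(y)$ is finite, nonnegative and subadditive.
By Fekete's lemma the limit exists and equals the infimum.
It is subadditive, homogeneous and bounded by a multiple of the norm.
Hence it extends to $\mathbb Q^r$, is Lipschitz there, and extends to $V$.
\end{proof}

\begin{remark}
Fock and Goncharov \cite[Section 4]{FG09} conjectured a convex pairing between positive points and real tropical points that generalizes the length of a measured lamination.
The function $\ell$ plays this role.
For a closed curve on a surface, the theta functions of its multiples are Chebyshev polynomials in its trace \cite{MQ}, so $\ell$ is half the hyperbolic length, up to a linear term.
\end{remark}

The function $\ell$ is the support function of a compact convex set $K$, whose faces we denote by $K_g$:
\[K=K(B,y)=\{X\in V: m\cdot X\le\ell(m)\text{ for all }m\in V\},\qquad K_g=\{X\in K:g\cdot X=\ell(g)\}.\]
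For $X\in V$ and $n\in\Z^r$, put
\[Y^n(X)=y^ne^{Bn\cdot X}.\]
This is the value of $\hy^n$ at $x=e^X$.
If $X\in K_g$ and $X'\in K_{g'}$, then $(g'-g)\cdot(X'-X)\ge0$.
Therefore
\begin{equation}\label{mono}
Y^n(X)\le Y^n(X')\qquad\text{whenever }X\in K_g,\ X'\in K_{g+\lambda Bn}\text{ and }\lambda>0.
\end{equation}

By (S4), $\ell$ is linear on the chamber of a seed $t$.
Its gradient there is the point $X_t\in K$ determined by $g_{j;t}\cdot X_t=\log F_{j;t}(y)$ for all $j$.
We have $Bc_{k;t}=\sum_jb_{jk;t}g_{j;t}$ and $g_{k;t}+g_{k;t'}=\sum_j[-\eps b_{jk;t}]_+g_{j;t}$ by \cite{FZ4,NZ}.
With \eqref{Y eq} and \eqref{exch}, these give
\begin{equation}\label{vertex}
Y^{c_{k;t}}(X_t)=y_{k;t},\qquad X_{t'}=X_t\pm n^\vee\log\bigl(1+Y^n(X_t)\bigr),
\end{equation}
where $n=n_{k;t}$ and the sign does not depend on $y$.

\subsection{A reduction of the theorem}

Define
\[\bar s_j=\max_{X\in K}\sigma\bigl(Y^{e_j}(X)\bigr)=\sigma\bigl(y_je^{\ell(Be_j)}\bigr)\le s_j,\qquad \bar s^{\,n}=\prod_j\bar s_j^{\,n_j}.\]
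We will prove the following statement, which concerns all walls, including those outside the cluster complex.

\begin{theorem}\label{walls}
For every $n\in N^+$ and every $g\in W_n$, there is $X\in K_g$ with $\sigma(Y^n(X))\le\bar s^{\,n}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{gap}, assuming Theorem~\ref{walls}]
Let $n=n_{k;t}$, and take $g$ in the relative interior of the facet shared by the chambers of $t$ and $t'$.
Then $g\in W_n$, and $K_g$ is the segment from $X_t$ to $X_{t'}$.
This segment is parallel to $n^\vee$ and $Bn\cdot n^\vee=0$.
So $Y^n$ is constant on it, and equals $y_{k;t}^\eps$ by \eqref{vertex}.
Theorem~\ref{main} follows.

On the compact set $\Omega$ we have $s_j\le e^{-\delta}$ for some $\delta>0$.
Hence $y_{k;t}^{-\eps}\ge e^{\delta|n|}-1\ge(1-e^{-\delta})e^{\delta|n|}$, which is the lower bound in the corollary.
The upper bound holds because $\eps\log y_{k;t}=n\cdot\log y+Bn\cdot X_t$ and, by Proposition~\ref{length}, $K$ is bounded uniformly for $y\in\Omega$.
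\end{proof}

\begin{remark}
The second formula in \eqref{vertex} and the boundedness of $K$ already give $y_{k;t}^\eps=O(1/|n|)$.
This weaker bound would suffice for Theorem~\ref{proper}, but not for Corollary~\ref{gap} or for our proof of Theorem~\ref{zeros}.
\end{remark}

\section{The pentagon and a bound on broken lines}\label{sec:special}

\subsection{The pentagon}
The induction in Section~\ref{sec:joints} ends with the following case.

\begin{proposition}\label{pentagon}
Theorem~\ref{walls} holds for $B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{proposition}

\begin{proof}
For unit vectors $n$ the claim follows from the definition of $\bar s_j$.
The only other wall exponent is $n=(1,1)$, and $W_n$ is the ray through $(-1,1)$.
Mutating the initial seed at $1$, or at $2$, gives the points
\[X=(-\log(1+y_1),\,0)\in K_{(-1,1)},\qquad X'=(0,\,-\log(1+y_2))\in K.\]
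We have $Y^n(X)=y_1y_2/(1+y_1)$, $Y^{e_1}(X')=y_1(1+y_2)$ and $Y^{e_2}(X')=y_2$.
Thus
\[\sigma(Y^n(X))=\frac{y_1y_2}{1+y_1+y_1y_2}=\sigma\bigl(y_1(1+y_2)\bigr)\,\sigma(y_2)\le\bar s_1\bar s_2.\qedhere\]
\end{proof}

In this example $F_{Be_1}=1+y_2$ and $F_{Be_2}=1$, so Theorem~\ref{main} holds with equality for $n=(1,1)$, for every~$y$.

\subsection{Broken lines evaluated on $K$}
If $Q$ is in the chamber of a seed $t$, then evaluating $\vartheta^Q_m$ at $x=e^{X_t}$ gives $F_m(y)$.
For other points $Q$, one inequality remains true.

\begin{lemma}\label{fatou}
Let $Q$ be generic and $X\in K_Q$.
If $\vartheta^Q_m=x^m\sum_np_n\hy^n$, then
\[e^{m\cdot X}\sum_np_nY^n(X)\le F_m(y).\]
\end{lemma}

\begin{proof}
Fix $d$, and let $P$ be the left side with the sum restricted to orders at most $d$.
Let $R>0$ bound the norms of the vectors $m+Bn$ of these terms.
Choose $\eta>0$ so that the ball of radius $3\eta R$ about $Q$ meets no wall of order at most $d$.
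Let $U$ be the open cone over this ball.

Suppose $a\in\Z^r$ and all of the vectors $a+m+Bn$ lie in $U$.
Every $\vartheta_a^{Q'}$ has the term $x^a$, so (S2) and (S3) give $\kappa(a,m;n)\ge p_n$.
Hence
\begin{equation}\label{step}
F_a(y)F_m(y)\ge\sum_{|n|\le d}p_ny^nF_{a+m+Bn}(y).
\end{equation}
Take a rational point $Q_0$ within distance $\eta R$ of $Q$, and $k>0$ with $kQ_0\in\Z^r$.
Starting from $a=kQ_0$, we can apply \eqref{step} repeatedly, $\lfloor\eta k\rfloor$ times, without leaving $U$.
Since $F_c(y)\ge e^{\ell(c)}\ge e^{c\cdot X}$ for every $c\in\Z^r$, we obtain
\[F_{kQ_0}(y)\,F_m(y)^{\lfloor\eta k\rfloor}\ge e^{kQ_0\cdot X}P^{\lfloor\eta k\rfloor}.\]
Taking logarithms, dividing by $k$ and letting $k\to\infty$ gives
\[\eta\bigl(\log P-\log F_m(y)\bigr)\le\ell(Q_0)-Q_0\cdot X.\]
The right side tends to $0$ as $Q_0\to Q$, because $X\in K_Q$.
So $P\le F_m(y)$ for every $d$.
\end{proof}

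\section{Joints and the general case}\label{sec:joints}

\subsection{The local diagram at a joint}\label{sec:local}
Let $L\subseteq\R^r$ be a rational plane on which the skew-symmetric form $Dn\cdot Bn'$ is nonzero.
Let $Z$ be the orthogonal complement of $DL$.
Then $V=Z\oplus BL$, and $n^\perp=Z+\R Bn$ for $n\in L\cap N^+$.
A \newword{joint point} is a point $g$ of such a subspace $Z$ that lies only on those rational hyperplanes that contain $Z$.

Replace each wall through a joint point $g$ by its tangent cone at $g$, and discard the other walls.
The result is a consistent diagram $\D_g$.
For each $n\in L\cap N^+$, it has a factor $(1+\hy^n)^{c_n^\inc}$ on the \newword{incoming} half-hyperplane $Z+\R_{\ge0}Bn$, and a factor $(1+\hy^n)^{c_n^\out}$ on the \newword{outgoing} half-hyperplane $Z-\R_{\ge0}Bn$.

There are two ways to go around $Z$ from the positive orthant to the negative orthant.
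One crosses exactly the incoming half-hyperplanes, in order of slope, and the other crosses exactly the outgoing ones, in the opposite order.
Consistency equates the two products, and factorization in order of slope is unique.
So we have the following standard fact, which also holds for rational multiplicities.
\begin{equation}\label{unique}
\text{The $c_n^\inc$ with $|n|\le d$ determine the $c^\out_n$ with $|n|\le d$.}
\end{equation}

\subsection{The exchange matrices of a joint point}\label{sec:letters}
We record the incoming factors as a family of \newword{letters} $(n_i,\alpha_i)$.
For each $n\in L\cap N^+$, take $c_n^\inc$ copies of the letter $(n,n^\vee)$.
There is one exception.
If $L$ is a coordinate plane, spanned by $e_p$ and $e_q$, then $b_{pq}\neq0$.
In this case we replace the single letter $(e_p,e_p)$ by $|b_{pq}|$ copies of $(e_p,e_p/|b_{pq}|)$, and the single letter $(e_q,e_q)$ by $|b_{qp}|$ copies of $(e_q,e_q/|b_{qp}|)$.
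In all cases,
\begin{equation}\label{total}
\sum_{i\,:\,n_i=n}\alpha_i=c_n^\inc\,n^\vee.
\end{equation}
Let $M\subseteq\Z^r$ be the finite-index sublattice of vectors $m$ such that all $m\cdot\alpha_i$ are integers.
It contains every $Bn_j$.
Indeed, in the exceptional case the $p$th coordinate of $Bn_j$ is a multiple of $b_{pq}$, and similarly for $q$.

For a finite set $I$ of letters, define an integer matrix and two linear maps by
\[B^I_{ij}=\alpha_i\cdot Bn_j,\qquad\pi(m)=(m\cdot\alpha_i)_{i\in I},\qquad\iota(a)=\sum_{i\in I}a_in_i\qquad(m\in V,\ a\in\R^I).\]
Then $\pi B\iota=B^I$ and $\pi(Z)=0$.
Write $d_i\alpha_i=Dn_i$ with $d_i>0$.
The matrix $(d_iB^I_{ij})=(Dn_i\cdot Bn_j)$ is skew-symmetric, and the sign of each entry is given by the order of the slopes of $n_i$ and $n_j$ in $L$.
So $B^I$ is skew-symmetrizable and acyclic.
It has a reddening sequence \cite{BDP} and is therefore theta-finite.
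We write $F^I_m$ for its polynomials.

\begin{lemma}\label{model}
Let $g$ be a joint point.
\begin{enumerate}
\item If $c_n^\out>0$, then $n=\iota(a)$ for some finite set $I$ of letters and some wall exponent $a$ of $B^I$ whose entries are all positive.
\item Let $I$ consist of all letters with $|n_i|\le d$, let $m\in M$, and let $\rho$ be generic in the positive orthant.
Up to order $d$, the sum over the broken lines for $m$ in $\D_g$ that end at $\rho$ is $x^mF^I_{\pi(m)}\bigl((\hy^{n_i})_{i\in I}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I$ as in (2), with $d\ge|n|$ for (1), and work up to order $d$.
Choose a generic vector $\xi\in\R^I_{>0}$, and pull back $\D(B^I)$ along the affine map $v\mapsto\pi(v)+\xi$.
Substitute $\hy^{n_i}$ for the $i$th variable of $B^I$, and let a pulled-back wall act on $x^m$ with the exponent by which the original wall acts on the monomial of degree $\pi(m)$.
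Since $\pi B\iota=B^I$, this gives a consistent diagram $\D^\xi$ of affine walls in $V$, all invariant under translation by~$Z$.

We have $\sum_id_ia_i\alpha_i=D\iota(a)$.
So a wall with function $1+\hy^a$ pulls back to a wall parallel to $\iota(a)^\perp$, and it acts as a positive rational power of $1+\hy^{\iota(a)}$.
In the plane $V/Z$, it is a segment, ray or line parallel to $B\iota(a)$.
If it is unbounded in the direction $+B\iota(a)$, then $B^Ia$ lies in the closed set $W_a$ of $B^I$, so $a$ is a unit vector by (S1).

Now scale $\xi$ to $0$.
The bounded walls shrink to $Z$, and the others become half-hyperplanes or hyperplanes.
The limit is a consistent diagram of the same form as $\D_g$.
By the previous paragraph and \eqref{total}, it has the same incoming multiplicities as $\D_g$.
By \eqref{unique}, it equals $\D_g$.
Thus if $c_n^\out>0$, some wall exponent $a$ of $B^I$ has $\iota(a)=n$.
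By (S5) we may shrink $I$ to the support of $a$.
This proves (1).

For (2), consider the broken lines for $\pi(m)$ in $\D(B^I)$ that end at $\pi(\rho)+\xi$, a generic point of the positive orthant.
Their velocities $-\pi(m+B\iota(a))$ lie in $\pi(V)$.
So they lift bijectively to the broken lines for $m$ in $\D^\xi$ that end at $\rho$.
If $m\in Z$, then no line bends and we are done.
Otherwise, consider the determinant of position and velocity in $V/Z$.
It is nonzero at $\rho$, is constant along segments, and changes by $O(|\xi|)$ at each bend.
Only finitely many velocities occur, so for small $\xi$ the lines stay a fixed distance from $Z$.
There $\D^\xi$ differs from $\D_g$ only in that each half-hyperplane is split into nearby parallel copies.
Summing over the ways to bend at these copies is the same as bending once with the product of their functions.
\end{proof}

The next proposition maps the convex bodies of the matrices $B^I$ into a face of $K$.

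\begin{proposition}\label{embed}
Let $g$ be a joint point.
There is $X\in K_g$ with the following property.
For every finite set $I$ of letters, if $y'_i=Y^{n_i}(X)$ for $i\in I$, then
\[X+\pi^{\mathsf T}K(B^I,y')\subseteq K_g.\]
Moreover, for $X'\in\R^I$ and $a\in\Z^I$ we have $Y^{\iota(a)}(X+\pi^{\mathsf T}X')=Y'^{\,a}(X')$, where $Y'$ is defined from $B^I$ and $y'$.
\end{proposition}

\begin{proof}
Fix a generic $\rho$ in the positive orthant.
Choose $\lambda_k\to0^+$ such that the points $Q_k=g+\lambda_k\rho$ are generic, and choose $X_k\in K_{Q_k}$.
After passing to a subsequence, the $X_k$ converge to some $X\in K_g$.

Fix $m\in M$ and $d$.
Take a broken line for $m$ in $\D_g$ that ends at $\rho$ and has order at most $d$.
Scale it by $\lambda_k$ and translate it by $g$.
For large $k$, all its bends are near $g$, so it is a broken line of $\D(B)$ ending at $Q_k$, with the same monomial.
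(Its unbounded segment crosses the distant walls without bending.)
So up to order $d$, the series $\vartheta_m^{Q_k}$ is coefficientwise at least the series in Lemma~\ref{model}(2).
By (S5), when $d$ is large the latter is coefficientwise at least $x^mF^I_{\pi(m)}((\hy^{n_i})_{i\in I})$ for our given set $I$.
Apply Lemma~\ref{fatou} at $Q_k$ and let $k\to\infty$.
We obtain
\[e^{m\cdot X}F^I_{\pi(m)}(y')\le F_m(y)\qquad(m\in M).\]

Applying this to large multiples of $m$ gives $m\cdot X+\ell'(\pi(m))\le\ell(m)$, where $\ell'$ is the length function of $(B^I,y')$.
By homogeneity and continuity, this holds for all $m\in V$.
Hence $X+\pi^{\mathsf T}X'\in K$ for all $X'\in K(B^I,y')$.
This point lies in $K_g$ because $\pi(g)=0$.
The last assertion follows from $\pi B\iota=B^I$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{walls}]
We use induction on $d=|n|$, for all theta-finite matrices and all positive points at once.
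For $d=1$, the claim follows from the definition of $\bar s_j$.
Let $d>1$.
We first treat the matrices whose entries all lie in $\{0,\pm1\}$, and then the others.
The argument is the same for both until the last step.

Since $K$ is compact, the set of $g$ for which the claim holds is closed.
So we may assume that $g$ is a general point of $n^\perp$, in the relative interior of $W_n$.

\smallskip\noindent
\textit{Finding the joint.}
Since $Bn\notin W_n$, there is a largest $\lambda$ such that $g_0=g+\lambda Bn$ lies in $W_n$, and $\lambda>0$.
The point $g_0$ is on the relative boundary of $W_n$, so it lies in a rational subspace $Z\subset n^\perp$ of codimension $2$ in $V$.
Because $g$ is general, it lies in no rational subspace of codimension $2$.
It follows that $Bn\notin Z$, and that $g_0$ lies in no rational subspace of codimension $3$.
So $g_0$ is a joint point.
By the choice of $\lambda$, we have $c_n^\inc=0$ and $c_n^\out>0$ there.

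Lemma~\ref{model}(1) gives a finite set $I$ of letters and a wall exponent $a$ of $B^I$, with positive entries, such that $\iota(a)=n$.
No letter has $n_i=n$, so $a$ is not a unit vector and $|n_i|<d$ for all $i\in I$.
Let $X$ and $y'$ be as in Proposition~\ref{embed} for $g_0$.
Let $\bar s'_i$ be the constants of $(B^I,y')$.

\smallskip\noindent
\textit{The incoming walls.}
For $i\in I$ and small $\eta>0$, we have $g_0+\eta Bn_i\in W_{n_i}$.
By induction, some point of $K_{g_0+\eta Bn_i}$ satisfies $\sigma(Y^{n_i})\le\bar s^{\,n_i}$.
By \eqref{mono}, \emph{every} point of $K_{g_0}$ satisfies this inequality.
Proposition~\ref{embed} then gives
\begin{equation}\label{compare}
\bar s'_i\le\bar s^{\,n_i}\qquad(i\in I).
\end{equation}

\smallskip\noindent
\textit{The outgoing wall.}
Suppose that the theorem is known for the matrix $B^I$ and the exponent $a$.
Then some $X'\in K(B^I,y')$ has $\sigma(Y'^{\,a}(X'))\le\prod_i(\bar s'_i)^{a_i}$.
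The point $X''=X+\pi^{\mathsf T}X'$ lies in $K_{g_0}$, and \eqref{compare} gives
\[\sigma(Y^n(X''))=\sigma(Y'^{\,a}(X'))\le\prod_{i\in I}\bar s^{\,a_in_i}=\bar s^{\,n}.\]
By \eqref{mono}, the same bound holds at every point of $K_g$, as required.

\smallskip\noindent
\textit{The theorem is known for $B^I$ and $a$.}
We have $|a|\le\sum_ia_i|n_i|=d$.
If $|a|<d$, we use the induction hypothesis.
If $|a|=d$, then every $n_i$ with $i\in I$ is a unit vector.
They are not all equal, for otherwise $B^I=0$ and $a$ would be a unit vector.
So $L$ is a coordinate plane.
By the exceptional rule in Section~\ref{sec:letters}, all entries of $B^I$ lie in $\{0,\pm1\}$.

If the entries of $B$ also lie in $\{0,\pm1\}$, then no letter was split.
So $I$ has two elements, $B^I$ has type $A_2$, and Proposition~\ref{pentagon} applies.
This completes the proof in order $d$ for all such matrices $B$.
For any other $B$, we apply this case to $B^I$.
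\end{proof}

\section{Cluster modular groups}\label{sec:modular}

\subsection{Properness}

\begin{proof}[Proof of Theorem~\ref{proper}]
Let $\Omega\subset\R^r_{>0}$ be compact, and suppose that $\gamma\in\Gamma$ sends some $y\in\Omega$ into $\Omega$.
Let $t$ be a seed that defines $\gamma$.
The numbers $|\log y_{k;t}|$ are bounded in terms of $\Omega$.
By Corollary~\ref{gap}, so are the $c$-vectors of $t$.
The $c$-vectors determine the $g$-vectors \cite{NZ}, which determine the $F$-polynomials by (S4).
The exchange matrix of $t$ is a permutation of $B$.
By \eqref{Y eq}, there are only finitely many possibilities for $\gamma$.
So the action is properly discontinuous.

For the statement about finite subgroups, define
\[h(y)=\sum_{j=1}^r\Bigl(y_jF_{Be_j}(y)+y_j^{-1}F_{-Be_j}(y)\Bigr).\]
We claim that for every seed $t$, the function $h$ is a Laurent polynomial with nonnegative coefficients in the variables $y_{k;t}$.
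Let $v\in\Z^r$, and write $\vartheta^Q_{Bv}=x^{Bv}\sum_np_n\hy^n$ for $Q$ in the chamber of $t$.
The sum is finite by (S4).
Wall-crossing to the positive orthant sends $x^{g_{j;t}}$ to $x^{g_{j;t}}F_{j;t}(\hy)$.
Setting $x=1$, we find
\[y^vF_{Bv}(y)=\sum_np_nY^{v+n}(X_t).\]
The $c$-vectors of $t$ form a basis of $\Z^r$, so by \eqref{vertex} each $Y^{v+n}(X_t)$ is a Laurent monomial in the $y_{k;t}$.
This proves the claim.

Now let $G\subseteq\Gamma$ be finite, and put $h_G=\sum_{\gamma\in G}h\circ\gamma^{-1}$.
By the claim, $h_G$ is a $G$-invariant Laurent polynomial in $y$ with nonnegative coefficients.
It contains the monomials $y_j$ and $y_j^{-1}$ for all $j$.
As a function of $\log y$, it is therefore proper and has positive definite Hessian.
So it has exactly one critical point, a nondegenerate minimum, and $G$ fixes this point.

The fixed set of $G$ is a closed submanifold.
The gradient of $h_G$ for a $G$-invariant metric is tangent to it.
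So the restriction of $h_G$ to the fixed set is proper and bounded below, with a nondegenerate minimum as its only critical point.
Hence the fixed set is contractible.
\end{proof}

\subsection{Periodicity}
Iterating an element of $\Gamma$ produces a $Y$-system.
Theorem~\ref{proper} reduces the periodicity of all its solutions to a property of a single solution.

\begin{corollary}\label{periodic}
Suppose $B$ is theta-finite and $\gamma\in\Gamma$.
The following are equivalent.
\begin{enumerate}
\item $\gamma$ has finite order.
\item $\gamma$ fixes a point of $\R^r_{>0}$.
\item Some orbit of $\gamma$ in $\R^r_{>0}$ meets some compact set at infinitely many times.
\end{enumerate}
\end{corollary}

\begin{proof}
The second assertion of Theorem~\ref{proper} shows that (1) implies (2), and (2) clearly implies (3).
If (3) holds, then by properness two different powers of $\gamma$ are equal.
\end{proof}

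For $T$-systems of bipartite recurrent quivers, a fixed-point criterion for periodicity was proved by Pavel Galashin and Pavlo Pylyavskyy \cite{GP}.
The next example shows that the hypothesis on $B$ cannot be omitted from Theorem~\ref{proper} or Corollary~\ref{periodic}.

\begin{example}\label{counterexample}
Let $r=4$, with $b_{i,i+1}=2=-b_{i+1,i}$ for $i$ modulo $4$ and all other entries $0$.
Mutating at $1$ and $3$ and applying the permutation $(1\,2)(3\,4)$ returns $B$.
The resulting element of $\Gamma$ is
\[\gamma(y)=\Bigl(y_1^2y_2\frac{(1+y_3)^2}{(1+y_1)^2},\ \frac1{y_1},\ y_3^2y_4\frac{(1+y_1)^2}{(1+y_3)^2},\ \frac1{y_3}\Bigr).\]
It fixes $(1,1,1,1)$.
On the set where $y_1=y_3$ and $y_2=y_4$, it acts by $(y_1,y_2)\mapsto(y_1^2y_2,\,y_1^{-1})$, which has infinite order.
So the action is not proper.
In general, a mutation loop of infinite order with a positive fixed point certifies that $B$ has no reddening sequence.
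\end{example}

\section{Zeros of $F$-polynomials}\label{sec:zeros}

Because the bound in Theorem~\ref{main} is exponential, it survives a small complex perturbation of $y$.

\begin{proof}[Proof of Theorem~\ref{zeros}]
Choose $\delta>0$ with $s_j\le e^{-\delta}$ for all $j$.
Write $z_j=y_je^{w_j}$ with $w\in\C^r$, and use the sup norm.
Below, $C_1$ and $C_2$ depend only on $B$.

Follow a mutation sequence of multiplicity at most $\mu$.
We construct vectors $X_t(z)\in\C^r$ along it such that
\begin{equation}\label{exp}
F_{j;t}(z)=e^{g_{j;t}\cdot X_t(z)}\qquad\text{for all }j.
\end{equation}
This will prove that the $F_{j;t}(z)$ are nonzero.
At the initial seed take $X_t(z)=0$.
Put $\Delta_t=\max(\|w\|,\|X_t(z)-X_t\|)$.

Suppose $X_t(z)$ has been constructed and we mutate at $k$.
Let $n=n_{k;t}$ and $u=Y^n(X_t)$.
Then $z^ne^{Bn\cdot X_t(z)}=ue^\zeta$ with $|\zeta|\le C_1|n|\Delta_t$, and
\[1+ue^\zeta=(1+u)(1+\beta),\qquad\text{where }\beta=\sigma(u)(e^\zeta-1).\]
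By Theorem~\ref{main}, $\sigma(u)\le e^{-\delta|n|}$.
If $C_1\Delta_t\le\delta/2$, it follows that
\[|\beta|\le C_1|n|\,e^{-\delta|n|/2}\Delta_t.\]
So there is $\Delta^*>0$, depending only on $B$ and $\delta$, such that $\Delta_t\le\Delta^*$ implies both this estimate and $|\beta|\le\frac12$.
In that case we define
\[X_{t'}(z)=X_t(z)\pm n^\vee\bigl(\log(1+u)+\log(1+\beta)\bigr),\]
with the sign from \eqref{vertex} and the principal logarithm.
The exchange relation \eqref{exch} shows that \eqref{exp} holds at $t'$.
Since $|\log(1+\beta)|\le2|\beta|$ and $\|n^\vee\|\le\|Dn\|$, we have
\[\Delta_{t'}\le\Delta_t\bigl(1+C_2|n|^2e^{-\delta|n|/2}\bigr).\]
Along the whole sequence, the product of these factors is at most
\[E=\exp\Bigl(C_2\,\mu\sum_{n\in N^+}|n|^2e^{-\delta|n|/2}\Bigr)<\infty.\]
Thus if $\|w\|<\Delta^*/E$, then $\Delta_t\le\Delta^*$ at every step, and the construction never fails.
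\end{proof}

\begin{remark}
We have not been able to remove the dependence on $\mu$.
Doing so would give every theta-finite cluster variety a complex neighborhood of its positive part on which no cluster variable vanishes, in analogy with quasi-Fuchsian space.
\end{remark}

\end{document}
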